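# Random signs, Bernoulli measures, and universal operators in the sense of Glasner and Weiss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grivaux proved that a Banach space operator is universal if it has a spanning two-sided orbit that is unconditionally summable and satisfies a non-spanning condition. We remove the non-spanning condition and replace unconditional summability by summability with random signs. The new criterion holds on Fréchet spaces, has a version for non-invertible systems, and answers Grivaux's question on the Kalisch operator. On Hilbert spaces, and more generally on UMD spaces, we obtain a characterization with no moment assumption: an operator is universal if and only if it models one Bernoulli shift.

## 1. Introduction

A *system* is a measure-preserving map $T$ of a non-atomic standard probability space $(X,\mu)$. It is *aperiodic* if its periodic points form a null set. Ergodic systems are aperiodic.

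A continuous linear operator $A$ on a space $Z$ *models* $T$ if there is an $A$-invariant Borel probability measure $\nu$ with full support such that $(Z,\nu,A)$ is isomorphic to $(X,\mu,T)$. It is *universal* if it models every invertible ergodic system.

### Previous results

Glasner and Weiss [GW] constructed universal operators on Hilbert space. The general criterion is the following.

**Theorem (Grivaux [G, Theorems 1.3 and 1.4]).** *Let $Z$ be a separable Banach space and let $Az_n=z_{n+1}$ for $n\in\mathbb Z$. Suppose that*

- (a) *the $z_n$ span a dense subspace;*
- (b) *for some finite set $F$, the $z_n$ with $n\notin F$ do not span a dense subspace;*
- (c) *$\sum z_n$ converges unconditionally.*

*Then $A$ is universal. If also $z_n=0$ for large $n$, then $A$ models every ergodic system.*

Grivaux also treats several orbits and aperiodic systems, and characterizes the universal weighted shifts.

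Zhao [Zh] recently answered Questions 5.3–5.8 and 5.10 of [G]. That paper contains universal Hilbert space operators outside Grivaux's criterion, some without eigenvalues, and criteria for certain adjoints of multipliers. Question 5.9, on the Kalisch operator, is not among the questions listed as solved there. To my knowledge, necessary and sufficient conditions for universality were known only for special classes of operators.

Weaker hypotheses than (a)–(c) were known to produce *one* strongly mixing measure with full support. Examples are the Frequent Hypercyclicity Criterion [MP] and the convergence of suitable random series along an orbit [Ag, BGMM].

### New results

Let $(\varepsilon_n)$ be independent uniform random signs. Let $R(A)$ be the set of vectors $z_0$ that belong to a two-sided orbit $(z_n)_{n\in\mathbb Z}$, $Az_n=z_{n+1}$, for which
$$\sum_{n\ge1}\varepsilon_nz_n\quad\text{and}\quad\sum_{n\ge1}\varepsilon_nz_{-n}\quad\text{converge in probability.}$$
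Define $R_0(A)$ in the same way, with the extra requirement that $z_n=0$ for large $n$. Both sets are linear subspaces, and they contain all terms of the orbits in question.

**Theorem A.** *Let $Z\ne\{0\}$ be a real or complex separable F-space whose dual separates points, for instance a Banach or Fréchet space. Let $A$ be a continuous operator on $Z$.*

1. *If $R(A)$ is dense, then $A$ models every invertible aperiodic system.*
2. *If $R_0(A)$ is dense, then $A$ models every aperiodic system.*

Thus (b) can be deleted from Grivaux's theorem. In (c), convergence for all choices of signs can be replaced by convergence for almost all choices.

On a Hilbert space the condition on the orbit is $\sum\|z_n\|^2<\infty$. The exponent cannot be raised: the backward shift on $\ell^2$ with $w_1\cdots w_n=\sqrt{n+1}$ is not universal [G, Theorem 1.5].

**Theorem B.** *Let $A$ be a bounded operator on a separable UMD Banach space $Z\neq\{0\}$, for instance a Hilbert space or $L^p$ with $1<p<\infty$. The following are equivalent.*

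1. *$A$ models every invertible aperiodic system.*
2. *$A$ is universal.*
3. *$A$ models some two-sided Bernoulli shift.*
4. *There is a Borel map $\Theta:[0,1)^{\mathbb Z}\to Z$ with $\Theta\circ\sigma=A\Theta$ almost everywhere, whose law is not carried by a closed affine hyperplane. Here $\sigma$ is the shift and $[0,1)^{\mathbb Z}$ has product Lebesgue measure.*

No integrability is assumed in Theorem B. It therefore covers the eigenvalue-free examples of [Zh]. Those examples have $R(A)=\{0\}$, since a non-zero square-summable orbit yields eigenvectors $\sum\lambda^{-n}z_n$.

**Corollary C.**

1. *The Kalisch operator*
$$Af(\theta)=e^{i\theta}f(\theta)-\int_0^\theta ie^{it}f(t)\,dt$$
*on $C_0([0,2\pi])=\{f\in C([0,2\pi]):f(0)=0\}$ is universal. This answers* [G, Question 5.9].
2. *Every operator on a non-zero separable Fréchet space that satisfies the Frequent Hypercyclicity Criterion is universal.*
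3. *Let $Z\neq\{0\}$ be a separable complex Banach space of type 2. Let $E\in L^2(\mathbb T;Z)$ satisfy $AE(\lambda)=\lambda E(\lambda)$ almost everywhere, and suppose $E(B)$ spans a dense subspace for every $B$ of full Lebesgue measure. Then $A$ is universal. So on these spaces hypotheses* (ii) *and* (iii) *of* [G, Theorem 1.7] *are unnecessary.*

### Method

We first build equivariant maps into $Z$ on the product of $X$ with a Bernoulli shift, which we call noise. We then remove the noise (Sections 3 and 6). Finally, we show that a generic equivariant map on $X$ is an isomorphism with full support (Section 4).

Several ideas are borrowed:

- The random colouring in Lemma 3.2 is that of Abért and Weiss [AW].
- The mean-zero multiplier that usually equals $1$ is modelled on Menshov's correction method in Fourier analysis.
- Obtaining isomorphisms by Baire category follows Burton and Rothstein; see [BKS].
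- Recording information in a rapidly oscillating phase resembles quantization index modulation [CW].
- Section 6 uses a sequential coupling in the style of Ornstein and Marton [Ma], and the tangent martingale inequality of McConnell [Mc] and Hitczenko.

## 2. Conventions

Fix a complete F-norm $q\le1$ defining the topology of $Z$, with $q(tz)\le q(z)$ for $|t|\le1$. Then $q(tz)\le nq(z)$ whenever $|t|\le n$ and $n$ is an integer. For a random vector $f$ put
$$[f]=\mathbb E\,q(f).$$
This is a complete F-norm for convergence in probability.

For finite sets $I'\subset I$ and vectors $v_k$,
$$\Big[\sum_{k\in I'}\varepsilon_kv_k\Big]\le2\Big[\sum_{k\in I}\varepsilon_kv_k\Big].\tag{1}$$
Indeed, the left sum is the average of two random vectors distributed like the right sum.

Fix an aperiodic system $(X,\mu,T)$. We treat two cases together: $G=\mathbb Z$ with $T$ invertible, and $G=\mathbb N=\{0,1,\dots\}$ with $T$ arbitrary. Indices $k$ range over $G$. We may take $X=[0,1)$ with Lebesgue measure and $T$ Borel. For almost every $x$, the points $T^kx$ are distinct.

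A *noise* is a product $\Omega=\Omega_0^G$ of copies of a standard probability space, possibly a point, with the shift $(\sigma\omega)_k=\omega_{k+1}$. On $X\times\Omega$ let $S=T\times\sigma$. Define
$$\mathcal M(X\times\Omega)=\{\Phi\in L^0(X\times\Omega;Z):\Phi\circ S=A\Phi\}.$$
This is a closed linear subspace of $L^0$. We write $\mathcal M(X)$ when $\Omega$ is a point.

A *test* is a bounded Borel function $F:X\times Z\to\mathbb R$ that is $q$-Lipschitz in $z$, uniformly in $x$. We abbreviate $\mathbb E\,F(x,\Phi(x,\omega))$ to $\mathbb EF(\Phi)$.

If $\ell$ is a continuous real-linear functional, then $\min(1,|\ell|)\le Cq$ for some $C$. Indeed, if $|\ell|\le1$ on $\{q\le c\}$, then $|\ell|\le1/n$ on $\{q\le c/n\}$. So bounded Lipschitz functions of $\ell(z)$ are tests.

**Definition.** A map $\Phi\in\mathcal M(X\times\Omega)$ is *derandomizable* if, for every finite family of tests and every $\epsilon>0$, there is $\Psi\in\mathcal M(X)$ with $|\mathbb EF(\Psi)-\mathbb EF(\Phi)|<\epsilon$ for all $F$ in the family.

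## 3. Removing the noise from a series

**Lemma 3.1.** *Let $\mathcal C$ be a class of maps in spaces $\mathcal M(X\times\Omega)$, where $\Omega$ may vary. Suppose:*

$(*)$ *For each $\Phi\in\mathcal C$, each finite family of tests and each $\epsilon>0$, there are $\Phi'\in\mathcal C$ and a Borel map $g':X\to Z$ such that $[\Phi'-g']<\epsilon$ and $|\mathbb EF(g')-\mathbb EF(\Phi)|<\epsilon$ for these tests.*

*Then every element of $\mathcal C$ is derandomizable.*

*Proof.* Put $\epsilon_n=2^{-n}\epsilon$. Apply $(*)$ to $\Phi$, the given tests and $\epsilon_1$, obtaining $\Phi_1,g_1$. Given $\Phi_n,g_n$, apply $(*)$ to $\Phi_n$, the test $q(z-g_n(x))$ and $\epsilon_{n+1}$. Then
$$[g_{n+1}-g_n]<\epsilon_n+\epsilon_{n+1}.$$
So $g_n$ converges to some $\Psi$ with $[\Psi-g_1]\le2\epsilon$. Also
$$g_n\circ T-Ag_n=(g_n-\Phi_n)\circ S-A(g_n-\Phi_n)\to0$$
in probability, so $\Psi\in\mathcal M(X)$. Since tests are Lipschitz and $\epsilon$ is arbitrary, the lemma follows. ∎

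Give $\mathbb Z_m=\mathbb Z/m\mathbb Z$ the uniform measure. For $\kappa:X\to\mathbb Z_m$ write $\bar\kappa(x)=(\kappa(T^kx))_{k\in G}$.

**Lemma 3.2.** *Let $H_1,\dots,H_s$ be bounded Borel functions of $(x,a)\in X\times\mathbb Z_m^G$, each depending on only finitely many coordinates of $a$. For every $\epsilon>0$ there is a Borel map $\kappa$ with*
$$\Big|\int H_i(x,\bar\kappa(x))\,d\mu-\mathbb EH_i\Big|<\epsilon\qquad(1\le i\le s).$$

*Proof.* Let $W$ be a finite set containing the relevant coordinates. Colour the dyadic intervals of length $2^{-j}$ independently and uniformly, and let $\kappa$ be the resulting random function.

For almost every $(x,x')$ and all large $j$, the points $T^kx,T^kx'$ with $k\in W$ lie in distinct intervals. Their colours are then independent. Hence the first and second moments of the random integral tend to $\mathbb EH_i$ and $(\mathbb EH_i)^2$. Apply Chebyshev's inequality. ∎

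**Definition.** A *local series over $\Omega$* is a sequence of Borel maps $V_k:X\times\Omega\times\mathbb Z_m^G\to Z$ such that, for some $m,r\ge1$:

- **(S1)** $V_k(x,\omega,a)$ depends on $a$ only through $a_k,\dots,a_{k+r-1}$.
- **(S2)** $AV_{k+1}=V_k\circ S$ almost everywhere. If $G=\mathbb N$, also $AV_0=0$.
- **(S3)** As $N\to\infty$,
$$\tau(N):=\sup\Big\{\Big[\sum_{k\in I}V_k\Big]:I\subset G\setminus[-N,N]\text{ finite}\Big\}\to0.$$

The sum of a local series converges in probability and belongs to $\mathcal M(X\times\Omega\times\mathbb Z_m^G)$.

**Lemma 3.3 (correction).** *Let $V_\infty\in\mathcal M(X\times\Omega)$, and let $(V_k)$ be a local series over $\Omega$. Let $g:X\times\mathbb Z_m^G\to Z$ be Borel and depend on only finitely many coordinates of $a$. Suppose*
$$\Big[V_\infty+\sum V_k-g\Big]<\epsilon.$$
*Given finitely many tests $F$, there are a local series $(V'_k)$ over $\Omega$ and a Borel map $g':X\to Z$ such that*
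$$\Big[V_\infty+\sum V'_k-g'\Big]<\epsilon,\qquad|\mathbb EF(g')-\mathbb EF(g)|<\epsilon.$$

*Proof.* Put $\Phi=V_\infty+\sum V_k$, and choose $\gamma>0$ with $[\Phi-g]+4\gamma<\epsilon$. Choose an integer $n\ge2$ with $3/n<\gamma$. Then choose an integer $L\ge 1$ with $(n+2)\tau(L)<\gamma$.

*The multiplier.* Let $b\in\mathbb Z_{nL}^G$ be a new independent noise. Put
$$p=1-\Big(1-\frac1{nL}\Big)^L\ge\frac1{n+1},\qquad
\xi_k(b)=1-\frac1p\,\mathbf 1\{b_j=0\text{ for some }k\le j<k+L\}.$$
Then $\mathbb E\xi_k=0$. With probability at least $1-3/n$, we have $\xi_k=1$ for all $|k|\le L$. Conditioning on $b$ for the terms with $|k|>L$, we get, for every $N\ge L$,
$$\Big[V_\infty+\sum_{|k|\le N}\xi_kV_k-\Phi\Big]\le\frac3n+(n+1)\tau(L)+\tau(N)<2\gamma.\tag{2}$$

There is a constant $C=C(n,L)$ such that, for every finite $I$ and all vectors $v_k$,
$$\Big[\sum_{k\in I}\xi_kv_k\Big]\le C\Big[\sum_{k\in I}\varepsilon_kv_k\Big].\tag{3}$$
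To see this, regard $\xi_0$ as a function on the finite set of words of length $L$, and fix a word $w_0$. Since $\xi_0$ has mean zero,
$$\xi_0=\sum_w\xi_0(w)(\mathbf 1_w-\mathbf 1_{w_0}).$$
Each $\mathbf 1_w-\mathbf 1_{w_0}$ is symmetric with values in $\{0,\pm1\}$. Its shifts along a residue class modulo $L$ are independent, so they are distributed as random signs times independent $0$–$1$ variables. Split the sum according to $w$ and the residue class, and apply (1). This proves (3).

*A tail bound valid for every colouring.* Let $\kappa:X\to\mathbb Z_m$ be any Borel map, and let $I\subset G\setminus[-N,N]$ be finite. Let $c$ range over the $m^r$ sequences in $\mathbb Z_m^G$ that are $r$-periodic.

Given $x,a,k$, exactly one $c$ satisfies $a+c=\bar\kappa(x)$ on $[k,k+r)$. This partitions $I$ into sets $I_c(x,a)$, and
$$\sum_{k\in I}\varepsilon_kV_k(x,\omega,\bar\kappa(x))=\sum_c\ \sum_{k\in I_c(x,a)}\varepsilon_kV_k(x,\omega,a+c).$$
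Apply (1) conditionally on $(x,\omega,a)$, and use that $a+c$ has the law of $a$. Each inner sum then has F-norm at most $2[\sum_I\varepsilon_kV_k]$. Separating positive and negative signs bounds this by $4\tau(N)$.

Define
$$V'_k(x,\omega,b)=\xi_k(b)\,V_k(x,\omega,\bar\kappa(x)).$$
By (3),
$$\Big[\sum_{k\in I}V'_k\Big]\le4Cm^r\tau(N),\tag{4}$$
and the constant does not depend on $\kappa$. Thus $(V_k')$ satisfies (S1) and (S3).

Each identity in (S2) for $(V_k)$ involves finitely many coordinates of $a$. It therefore holds for almost every $(x,\omega)$ and *every* $a$. Since $\bar\kappa\circ T=\sigma\bar\kappa$, condition (S2) holds for $(V'_k)$.

*Choice of the colouring.* Fix $N\ge L$ with $4Cm^r\tau(N)<\gamma$. Apply Lemma 3.2, with error $\gamma$, to the functions $F(x,g(x,a))$ and to
$$H(x,a)=\mathbb E_{\omega,b}\ q\Big(V_\infty+\sum_{|k|\le N}\xi_kV_k-g\Big).$$
Put $g'(x)=g(x,\bar\kappa(x))$. By (2) and (4),
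$$\Big[V_\infty+\sum V_k'-g'\Big]\le[\Phi-g]+4\gamma<\epsilon.$$
The estimates for the tests hold by the choice of $\kappa$. ∎

**Proposition 3.4.** *The sum of a local series over the one-point noise is derandomizable.*

*Proof.* Apply Lemma 3.3 with $V_\infty=0$ and with $g$ a long partial sum. This shows that the class of such sums satisfies $(*)$. Now use Lemma 3.1. ∎

## 4. Generic equivariant maps are isomorphisms

A *switch* is a Borel map $\Lambda:\{0,1\}^G\times\Omega\to Z$ such that:

- for each $\eta$, we have $A\Lambda(\eta,\omega)=\Lambda(\sigma\eta,\sigma\omega)$ almost surely;
- the map $\eta\mapsto\Lambda(\eta):=\Lambda(\eta,\cdot)$ is continuous into $L^0(\Omega;Z)$, and $\Lambda(0)=0$.

For a Borel set $B\subset X$, put
$$\eta_B(x)=(\mathbf 1_B(T^kx))_k,\qquad\Lambda_B(x,\omega)=\Lambda(\eta_B(x),\omega).$$
Then $\Lambda_B\in\mathcal M(X\times\Omega)$. Continuity at $0$ gives $[\Lambda_B]\to0$ as $\mu(B)\to0$. Let $\delta_j\in\{0,1\}^G$ be the indicator of $\{j\}$.

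**Proposition 4.1.** *Suppose a family of switches has the following properties.*

- (i) *Every $\Lambda_B$ is derandomizable.*
- (ii) *For each non-empty open $U\subset Z$, some $\Lambda(\eta)$ lies in $U$ with positive probability.*
- (iii) *For some switch and some continuous real-linear functional $\ell$, the variable $\ell(\Lambda(\delta_0))$ is symmetric and not almost surely zero.*

*Then, for a residual set of $\Phi\in\mathcal M(X)$, the map $\Phi$ is injective on a conull set and $\Phi_*\mu$ has full support. In particular, $A$ models $T$.*

*Proof.* **Step 1: small perturbations.** Let $U$ be non-empty and open, let $\mu(X')>0$, and let $\epsilon>0$. We claim that some $\Psi\in\mathcal M(X)$ satisfies
$$[\Psi]<\epsilon,\qquad\mu(X'\cap\Psi^{-1}U)>0.\tag{5}$$

Take a bounded Lipschitz function $f\ge0$ with $\{f>0\}=U$. By (ii) and continuity, there are $\Lambda$, $\eta$ and a finite set $W$ such that $\mathbb Ef(\Lambda(\eta'))>0$ whenever $\eta'=\eta$ on $W$.

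For every large $j$, aperiodicity gives distinct dyadic intervals $D_k$, $k\in W$, of length $2^{-j}$ such that
$$\mu\{x\in X':T^kx\in D_k\text{ for all }k\in W\}>0.$$
Let $B$ be the union of those $D_k$ with $\eta_k=1$. Then $\mathbb E(\mathbf 1_{X'}f(\Lambda_B))>0$, and $[\Lambda_B]<\epsilon$ if $j$ is large. Derandomizing with the tests $\mathbf 1_{X'}(x)f(z)$ and $q(z)$ proves (5).

**Step 2: full support.** For non-empty open $U$, the set $\{\Phi:\mu(\Phi^{-1}U)>0\}$ is open.

It is also dense. Given $\Phi$, choose an open set $U_1$ with $\mu(\Phi^{-1}U_1)>0$ and a non-empty open set $U_2$ with $U_1+U_2\subset U$. Apply (5) to $X'=\Phi^{-1}U_1$ and $U_2$, and consider $\Phi+\Psi$.

Since $Z$ has a countable base, full support is generic.

**Step 3: no periodic values.** Fix $k\ge1$. We have $A^k\ne I$. Indeed, $A^n\Lambda(\delta_0)$ has the law of $\Lambda(\sigma^n\delta_0)$, which tends to $0$, whereas $\Lambda(\delta_0)\neq0$ for the switch in (iii).

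The function $p_k(\Phi)=\mu\{A^k\Phi=\Phi\}$ is upper semicontinuous, so its continuity points form a residual set. Suppose $p_k(\Phi)>0$. By (5), there is $\Psi\in\mathcal M(X)$ with
$$p':=\mu\{A^k\Phi=\Phi,\ A^k\Psi=\Psi\}<p_k(\Phi).$$
The sets $\{(A^k-I)(\Phi+t\Psi)=0,\ A^k\Psi\ne\Psi\}$ are disjoint for distinct real $t$. Hence $p_k(\Phi+t\Psi)=p'$ for all but countably many $t$, and $\Phi$ is not a continuity point.

So a generic $\Phi$ satisfies $p_k(\Phi)=0$ for all $k\geq1$.

**Step 4: separating visits to a set.** For real $v\in L^2(\mu)$, put
$$d_v(\Phi)=\|v-\mathbb E(v\mid\Phi)\|_2=\inf\{\|v-f\circ\Phi\|_2:f\in C_b(Z)\}.$$
This is upper semicontinuous in $\Phi$ and $1$-Lipschitz in $v$. As $L^2(\mu)$ is separable, a generic $\Phi$ is a continuity point of every $d_v$. Fix such a $\Phi$ that also has the properties of Steps 2 and 3. Then
$$\mathbb E(v\mid\Phi)=0\quad\Longrightarrow\quad\|\mathbb E(v\mid\Phi')\|_2\to0\ \text{ as }\Phi'\to\Phi\text{ in }\mathcal M(X).\tag{6}$$

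Take $\Lambda$ and $\ell$ from (iii), and put $\chi(\eta)=\mathbb Ee^{i\ell(\Lambda(\eta))}$. After rescaling $\ell$, we have $\chi(\delta_0)=1-\beta$ with $\beta>0$. Choose a finite set $W\ni0$ such that
$$|\chi(\eta)-1|\le\tfrac{\beta}{16}\ \text{ if }\eta=0\text{ on }W,\qquad
|\chi(\eta)-(1-\beta)|\le\tfrac{\beta}{16}\ \text{ if }\eta=\delta_0\text{ on }W.$$

Fix a dyadic interval $B$. For $t>0$ and $j=0,1,2,3$, set
$$\varphi_j(x)=\frac{\ell(\Phi(x))}t+\frac{j\pi}2,\qquad B_j=B\cap\{\cos\varphi_j>0\}.$$
Define
$$u_t(x)=\sum_{j=0}^3\Big(\cos\varphi_j(x)-\mathbb E_\omega\cos\big(\varphi_j(x)+\ell(\Lambda_{B_j}(x,\omega))\big)\Big).$$
The $j$th summand equals $\operatorname{Re}\big(e^{i\varphi_j(x)}(1-\chi(\eta_{B_j}(x)))\big)$. Also
$$\sum_j\max(\cos\varphi_j,0)=|\cos\varphi_0|+|\sin\varphi_0|\ge1.$$
Therefore
$$u_t(x)\le\tfrac\beta4\ \text{ if }\eta_B(x)=0\text{ on }W,\qquad
u_t(x)\ge\tfrac{3\beta}4\ \text{ if }\eta_B(x)=\delta_0\text{ on }W.\tag{7}$$

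Let $v$ be bounded with $\mathbb E(v\mid\Phi)=0$. We claim that $\int vu_t\,d\mu\to0$ as $t\to0$.

First, $\int v\cos\varphi_j\,d\mu=0$. Next, derandomize $\Lambda_{B_j}$ with error $t$ for the tests $q(tz)$ and $v(x)\cos(\varphi_j(x)+\ell(z))$. This gives $\Psi\in\mathcal M(X)$. The map $\Phi'=\Phi+t\Psi$ satisfies
$$[\Phi'-\Phi]\le t+\sup_\eta[t\Lambda(\eta)]\to0,$$
because $\{\Lambda(\eta):\eta\in\{0,1\}^G\}$ is compact in $L^0$. Moreover,
$$\cos(\varphi_j+\ell(\Psi))=\cos\big(\ell(\Phi')/t+j\pi/2\big)$$
is a function of $\Phi'$ bounded by $1$. Its integral against $v$ tends to $0$ by (6). This proves the claim.

The functions $u_t$ are uniformly bounded. Let $u_B$ be a weak $L^2$ limit along a sequence $t\to0$. By the claim, $u_B$ is almost everywhere a Borel function of $\Phi$. It also satisfies (7) almost everywhere.

**Step 5: injectivity.** Restrict to a conull set on which the last two statements hold for all dyadic $B$. We may also require on this set that the points $T^kx$ are distinct, and that $\Phi(T^kx)=A^k\Phi(x)\ne\Phi(x)$ for $k\ge1$.

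Let $x,x'$ lie in this set, with $\Phi(x)=\Phi(x')$. Suppose $x\notin\{T^kx':k\in W\}$. A small dyadic interval $B\ni x$ then has $\eta_B(x)=\delta_0$ and $\eta_B(x')=0$ on $W$. By (7), $u_B(x)\ne u_B(x')$, which is impossible.

Hence $x=T^kx'$ and, symmetrically, $x'=T^{k'}x$, for some $k,k'\in G$. If $G=\mathbb N$, aperiodicity gives $k=k'=0$. If $G=\mathbb Z$, the absence of periodic values gives $k=0$. In both cases $x=x'$.

An injective Borel map between standard Borel spaces is a Borel isomorphism onto its image. So $\Phi$ is an isomorphism from $(X,\mu,T)$ to $(Z,\Phi_*\mu,A)$. ∎

## 5. Proofs of Theorem A and Corollary C

**Proof of Theorem A.** Take $G=\mathbb Z$ in part 1 and $G=\mathbb N$ in part 2. Let $z_0\ne0$ belong to $R(A)$ or $R_0(A)$ respectively, with a corresponding orbit $(z_n)$. Put $s=0$ in part 1. In part 2, let $s\ge0$ be the largest index with $z_s\ne0$.

On the noise $\mathbb Z_2^G$, define
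$$\Lambda(\eta,a)=\sum_{k\in G}\eta_k(-1)^{a_k}z_{s-k}.$$
By (1), this series converges in probability uniformly in $\eta$. A fixed, sufficiently sparse subsequence of partial sums gives a jointly Borel version. Thus $\Lambda$ is a switch.

Each $\Lambda_B$ is the sum of the local series
$$V_k(x,a)=\mathbf 1_B(T^kx)(-1)^{a_k}z_{s-k}$$
over the one-point noise. Proposition 3.4 gives condition (i) of Proposition 4.1.

Since $\Lambda(\delta_s)=\pm z_0$ and the admissible $z_0$ are dense, (ii) holds. Since $\Lambda(\delta_0)=\pm z_s\ne0$ and the dual separates points, (iii) holds. Proposition 4.1 completes the proof. ∎

**Proof of Corollary C.**

*Part 1.* Put $z_n(\theta)=\int_0^\theta e^{int}\,dt$. Integration by parts gives $Az_n=z_{n+1}$. Trigonometric polynomials are dense in $L^1$, so their primitives are dense in $C_0([0,2\pi])$. Thus the $z_n$ span a dense subspace.

For $n\ne0$ we have $z_n(\theta)=(e^{in\theta}-1)/(in)$. By the Paley–Zygmund theorem [Zy, Chapter V, §8], the series $\sum_{n\geq2}\varepsilon_nc_ne^{in\theta}$ converges uniformly almost surely if $\sum|c_n|^2\log^2n<\infty$. Also $\sum\varepsilon_n/n$ converges almost surely. Hence every $z_n$ lies in $R(A)$, and Theorem A applies.

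*Part 2.* The criterion asks for a dense set $D$ and a map $Q:D\to D$ with $AQ=\mathrm{id}$, such that $\sum A^nz$ and $\sum Q^nz$ converge unconditionally for all $z\in D$. Then $D\subset R(A)$.

*Part 3.* The vectors $z_n=\int\lambda^nE(\lambda)\,d\lambda$ form an orbit. A functional annihilating all of them annihilates $E$ almost everywhere, so they span a dense subspace.

In a space of type 2,
$$\mathbb E\Big\|\sum_{n\in I}\varepsilon_n\hat f(n)\Big\|^2\le C\|f\|_{L^2(\mathbb T;Z)}^2$$
for all $f\in L^2(\mathbb T;Z)$ and all finite $I$. This follows from the embedding $L^2(\mathbb T;Z)\subset\gamma(L^2(\mathbb T),Z)$ [HNVW, §9.2]. Apply it to $E$ minus its Fejér means. This shows that the random-sign series are Cauchy, so $z_n\in R(A)$. ∎

**Remark.** The Kalisch operator on $C_0([0,2\pi])$ has no unimodular eigenvalues [BG]. If an equivariant map $\Phi$ from an irrational rotation were integrable, its Fourier coefficients would be unimodular eigenvectors or zero. Then $\Phi$ would vanish. So every model of an irrational rotation has infinite first moment. The operator is therefore universal but not 2-universal in the sense of [G], which settles both alternatives in Question 5.9.

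## 6. UMD spaces

In this section $G=\mathbb Z$ and $Z$ is a separable UMD space. We use the following consequence of the UMD property and the tangent martingale inequality ([Mc]; see also [HNVW, §4.4]).

**Decoupling.** *There is $K=K(Z)$ with the following property. Let $(d_i)_{i\le s}$ and $(e_i)_{i\le s}$ be square-integrable $Z$-valued martingale differences for a filtration $(\mathcal G_i)$. Suppose $d_i$ and $e_i$ have the same conditional law given $\mathcal G_{i-1}$. Then, for every $I\subset\{1,\dots,s\}$,*
$$\Big\|\sum_{i\in I}e_i\Big\|_{L^2}\le K\Big\|\sum_{i=1}^sd_i\Big\|_{L^2}.\tag{8}$$

For a Hilbert space, (8) holds with $K=1$ by orthogonality.

**Proposition 6.1.** *For every noise $\Omega$, every $\Phi\in\mathcal M(X\times\Omega)$ is derandomizable.*

*Proof.* We verify $(*)$ for the class of all such maps. Every noise is a coordinatewise factor of $[0,1)^{\mathbb Z}$, so assume $\Omega=[0,1)^{\mathbb Z}$.

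Fix $\epsilon>0$. Choose $m$, $R$ and a Borel map $g(x,a)$, depending only on $x$ and $a_{-R},\dots,a_R\in\mathbb Z_m$, such that
$$[\Phi(x,\omega)-g(x,\pi\omega)]<\epsilon.\tag{9}$$
Here $\pi(t)=\lfloor mt\rfloor$ is applied coordinatewise.

We shall construct $V_\infty\in\mathcal M(X\times\Omega\times\Omega)$ and a local series $(V_k)$ over $\Omega\times\Omega$, with alphabet $\mathbb Z_m$, such that
$$\Big[V_\infty+\sum V_k-g(x,a)\Big]<4\epsilon.\tag{10}$$
Since $\pi\omega$ has the law of $a$, Lemma 3.3 and (9) then give $(*)$. Lemma 3.1 will finish the proof.

**Step 1: conditioning on the size of $\Phi$.** Choose $\delta>0$ with $(2R+1)\sqrt\delta<\epsilon$. Take numbers $1\le b_0<b_1<\cdots\to\infty$ so large that
$$h=\min\{i:\|\Phi\|\le b_i\}$$
has Shannon entropy less than $\delta$. Put
$$y=(h\circ S^j)_{j\in\mathbb Z},\qquad\mathcal A_k=\sigma(x,\omega_{<k}),\qquad\mathcal F_k=\sigma(x,y,\omega_{<k}).$$

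We claim that
$$H(\pi\omega_0\mid\mathcal F_0)\ge\log m-\delta.\tag{11}$$
Let $I_J$ be the conditional mutual information of $\pi\omega_0$ and $(y_j)_{|j|\le J}$ given $\mathcal A_0$. Put $Y=(y_j)_{-J\le j<N+J}$. By stationarity and monotonicity of mutual information, for $0\le k<N$,
$$I_J\le I(\pi\omega_k;Y\mid\mathcal A_k)\le H(Y\mid\mathcal A_k)-H(Y\mid\mathcal A_{k+1}).$$
Summing gives $NI_J\le(N+2J)\delta$, and hence $I_J\le\delta$. The variable $\pi\omega_0$ is uniform and independent of $\mathcal A_0$. Letting $J\to\infty$ proves (11).

By Pinsker's and Jensen's inequalities, the expected total variation distance between the conditional law of $\pi\omega_0$ given $\mathcal F_0$ and the uniform law is at most $\sqrt\delta$.

**Step 2: resampling.** Use a maximal coupling of these two laws, and then sample conditionally on the value of $\pi$. This gives a Borel function $\Gamma(x,y,\omega_{<0};a_0,u_0)$ with values in $[0,1)$ and the following properties. If $(a_0,u_0)$ is uniform on $\mathbb Z_m\times[0,1)$ and independent of $(x,\omega)$, then:

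- given $\mathcal F_0$, the variable $\Gamma$ has the same conditional law as $\omega_0$;
- $\mathbb P(\pi\Gamma\ne a_0)\le\sqrt\delta$.

Let $a\in\mathbb Z_m^{\mathbb Z}$ and $u\in\Omega$ be new independent noises. For each $k$, define a sequence $\omega^k$ by $\omega^k_j=\omega_j$ for $j<k$, and recursively by
$$\omega^k_j=\Gamma\big(T^jx,\sigma^jy,(\sigma^j\omega^k)_{<0};a_j,u_j\big)\qquad(j\ge k).$$
Here $y$ is always computed from the original $(x,\omega)$. Stationarity and induction on $j$ show that
$$(x,y,\omega^k)\text{ has the same law as }(x,y,\omega).\tag{12}$$
This remains true when $k$ is a Borel function of $x$. In that case, for each $j$,
$$\mathbb P(j\ge k\text{ and }\pi\omega^k_j\ne a_j)\le\sqrt\delta.\tag{13}$$

**Step 3: a martingale.** Put $w=1/b_{y_0}$ and $\|f\|_w=\|wf\|_{L^2}$. Since $w>0$, there is $\epsilon'>0$ such that $\|f\|_w<\epsilon'$ implies $[f]<\epsilon$.

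The function $w\Phi$ is bounded, and $w$ is measurable for every $\mathcal F_k$. Define
$$\Phi_k=w^{-1}\,\mathbb E(w\Phi\mid\mathcal F_k),$$
regarded as a Borel function of $(x,y,\omega_{<k})$. Define $\Phi_{-\infty}$ in the same way, using $\bigcap_k\mathcal F_k$.

We have $S^{-1}\mathcal F_k=\mathcal F_{k+1}$, and both $w$ and $w\circ S$ are measurable for all these $\sigma$-algebras. Consequently
$$A\Phi_{k+1}=\Phi_k\circ S,\qquad A\Phi_{-\infty}=\Phi_{-\infty}\circ S.\tag{14}$$

By martingale convergence,
$$\rho(J):=\|\Phi-\Phi_J\|_w+\|\Phi_{-J}-\Phi_{-\infty}\|_w\to0.$$
Fix $J\ge R$ with $(2K+2)\rho(J)<\epsilon'$.

**Step 4: the local series.** Take a Rokhlin tower of height $r$ covering all of $X$ except a set of measure at most $1/r$. Let $D$ be the union of its base and the uncovered set. Then $\mu(D)\le2/r$, and every orbit visits $D$ with gaps at most $r$. Choose $r$ so that $(2J+1)\mu(D)<\epsilon$.

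If $T^kx\in D$, let $k'$ be the next visit time, and call $[k,k')$ a *block*. Define $V_\infty=\Phi_{-\infty}$ and
$$V_k=\begin{cases}\Phi_{k'}(x,y,\omega^k)-\Phi_k(x,y,\omega)&\text{if }T^kx\in D,\\0&\text{otherwise.}\end{cases}$$
Condition (S1) holds because $k'-k\le r$. Condition (S2) follows from (12), (14) and the shift covariance of the construction.

Fix a typical $x$, so that the blocks are deterministic. Consider, at the block endpoints, the filtration
$$\mathcal G_k=\sigma\big(y,(\omega_j,a_j,u_j)_{j<k}\big).$$
For a block $[k,k')$, both $wV_k$ and $w(\Phi_{k'}-\Phi_k)$ are $\mathcal G_{k'}$-measurable. By the construction of $\omega^k$, they have the same conditional law given $\mathcal G_k$, and this law has mean zero. So (8) applies.

Over consecutive blocks, the differences $\Phi_{k'}-\Phi_k$ telescope. Let $N\geq0$. If the blocks lie in $[N,\infty)$, their sum is a difference of two conditional expectations of $\Phi-\Phi_N$. If they lie in $(-\infty,-N)$, it is a difference of two conditional expectations of $\Phi_{-N}-\Phi_{-\infty}$. Applying (8) on each side and integrating in $x$, we obtain
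$$\Big\|\sum_{k\in I(x)}V_k\Big\|_w\le2K\rho(N).\tag{15}$$
Here $I(x)$ is any measurably chosen finite set of starting points of blocks disjoint from $[-N,N)$. Blocks have length at most $r$, so (15) proves (S3).

**Step 5: proof of (10).** Let $X'$ be the set of $x$ with no visit to $D$ at times in $[-J,J]$. Then $\mu(X')>1-\epsilon$. Let $[k_0,k_1)$ be the block containing $0$. We have
$$\begin{aligned}
V_\infty+\sum_kV_k-\Phi(x,\omega^{k_0})
={}&(\Phi_{-\infty}-\Phi_{k_0})+\big(\Phi_{k_1}(x,y,\omega^{k_0})-\Phi(x,\omega^{k_0})\big)\\
&+\sum_{k\ne k_0}V_k.
\end{aligned}$$

On $X'$ we have $k_0<-J$ and $k_1>J$. By (12) and contractivity of conditional expectations, the first two terms restricted to $X'$ have total $\|\cdot\|_w$-norm at most $2\rho(J)$. By (15) and Fatou's lemma, the last term restricted to $X'$ has norm at most $2K\rho(J)$. Thus the left side, multiplied by $\mathbf 1_{X'}$, has F-norm less than $\epsilon$.

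By (9) and (12),
$$[\Phi(x,\omega^{k_0})-g(x,\pi\omega^{k_0})]<\epsilon.$$
By (13), the event that $x\in X'$ and $g(x,\pi\omega^{k_0})\ne g(x,a)$ has probability at most $(2R+1)\sqrt\delta<\epsilon$. Adding these three errors and $\mu(X\setminus X')$ proves (10). ∎

**Proof of Theorem B.** The implications $1\Rightarrow2\Rightarrow3$ are immediate. So is $3\Rightarrow4$, since every Bernoulli shift is a factor of $[0,1)^{\mathbb Z}$.

Assume 4, and fix an invertible aperiodic system. Let $\omega,\omega'\in[0,1)^{\mathbb Z}$ be independent. For $\eta\in\{0,1\}^{\mathbb Z}$, let $\omega^{(\eta)}$ agree with $\omega'$ where $\eta=1$, and with $\omega$ elsewhere. Define
$$\Lambda(\eta,\omega,\omega')=\Theta(\omega)-\Theta(\omega^{(\eta)}).$$
Every $\omega^{(\eta)}$ has product law. Approximating $\Theta$ in probability by functions of finitely many coordinates therefore shows that $\eta\mapsto\Lambda(\eta)$ is continuous. So $\Lambda$ is a switch, as is every finite linear combination of independent copies of it.

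We apply Proposition 4.1 to this family of switches.

(i) This is Proposition 6.1.

(ii) Take $\eta\equiv1$. The supports of the resulting laws contain all finite linear combinations of differences of points in the support of the law of $\Theta$. These combinations are dense, by assumption 4 and the Hahn–Banach theorem.

(iii) The map $\Theta$ is not constant. By Kolmogorov's zero–one law, resampling some single coordinate $j$ changes it with positive probability. Replacing $\Theta$ at the outset by $\Theta\circ\sigma^{-j}$, we may assume $j=0$. Then $\Lambda(\delta_0)$ is symmetric and not almost surely zero. Some member $\ell$ of a countable separating family of real functionals satisfies (iii).

Hence $A$ models the given system, which proves 1. ∎

I do not know whether Theorem B holds on all Banach spaces, or whether it has an analogue for non-invertible systems.
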